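\documentclass[11pt]{article}

\usepackage{times,amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathscr M}
\newcommand{\T}{\mathbf T}
\newcommand{\BB}{\mathbf B^0(\Hi)}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\spe}{\mathrm{sp}_{\rm ess}}
\newcommand{\spw}{\mathrm{sp}_{\rm p}^{w}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sy}[2]{[\![#1,#2]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

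\begin{document}

\title{Eigenvectors at Infinity and the Essential Spectrum\\ of Phase-Space Anisotropic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a self-adjoint operator in $L^2(\R^n)$ whose resolvent is norm continuous under phase-space translations. Its essential spectrum is known to be the union of the spectra of its localizations at infinity. We show, with no further assumption on $H$, that every point of the essential spectrum is an \emph{eigenvalue} of one of these localizations, with a tempered eigenvector. We also find the exact relation between the regularity of $H$ and the growth in phase space that has to be allowed for the eigenvector. For a radial doubling weight $w$, growth $O(w)$ suffices for all such operators if and only if $1/w\in L^2(\R^{2n})$. For resolvents of H\"older--Zygmund order $s$, growth of order $\alpha\ge0$ suffices if and only if $\alpha+s>n$. In particular, the description of the essential spectrum by bounded eigenvectors, familiar for Jacobi matrices, fails in general.
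\end{abstract}

%------------------------------------------------------------
\section{Introduction and main results}\label{intro}
%------------------------------------------------------------

We work in $\Hi:=L^2(\R^n)$, with the scalar product linear in its first argument, and write $\Sc$ for the Schwartz space on $\R^n$. The phase space $\Xi:=\R^n\times\R^n$ carries the maximum norm $|\cdot|$ and the symplectic form $\sy{(x,\xi)}{(y,\eta)}:=y\cdot\xi-x\cdot\eta$. We set $\la X\ra:=1+|X|$. The Weyl operators $[W(x,\xi)u](y):=e^{i(y-x/2)\cdot\xi}u(y-x)$ satisfy
\begin{equation}\label{weyl}
W(X)W(Y)=e^{\frac i2\sy XY}W(X+Y),
\end{equation}
and they translate operators by $\T_X(S):=W(X)SW(-X)$. The bounded operators $S$ for which $X\mapsto\T_X(S)$ is norm continuous form a $C^*$-algebra $\BB$. A self-adjoint operator $H$ is \emph{affiliated} to it if $(H+i)^{-1}\in\BB$.

Let $\delta(\Xi)$ be the set of ultrafilters on $\Xi$ containing the complement of every bounded set. M\u antoiu \cite[Prop.~4.1 and Th.~1.1]{Ma} proved the following. For $S\in\BB$ and any ultrafilter $\cX$, the limit $\T_\cX(S):=\lim_{X\to\cX}\T_X(S)$ exists $^*$-strongly and defines a morphism of $\BB$. For every affiliated $H$,
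\begin{equation}\label{old}
\spe(H)=\overline{\bigcup_{\cX\in\delta(\Xi)}\spc(H_\cX)},
\end{equation}
where the \emph{localization} $H_\cX$ is the strong resolvent limit of $\T_X(H)$ along $\cX$.

A localization need not be densely defined, so we describe it by its Cayley transform. If $U:=(H-i)(H+i)^{-1}$, then $U_\cX:=\T_\cX(U)$ is unitary, and $H_\cX$ is the associated self-adjoint operator in $\ker(U_\cX-1)^\perp$. Let $\mathscr D$ be the space of functions $\varphi(t)=\tilde\varphi\big(\frac{t-i}{t+i}\big)$ with $\tilde\varphi$ smooth on the unit circle. It contains $C_c^\infty(\R)$ and the functions $(t\pm i)^{-1}$. For $\varphi\in\mathscr D$ we have $\varphi(H_\cX):=\tilde\varphi(U_\cX)$.

Our aim is to replace the right hand side of (\ref{old}) by a union of sets of eigenvalues, with eigenvectors that grow as slowly as possible. We have to say how growth is measured, what an eigenvector is, and how regularity is measured.

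A \emph{weight} is a non-decreasing function $w:[0,\infty)\to[1,\infty)$ with $w(0)=1$ and $w(2r)\le Dw(r)$ for some constant $D$. We write $w(X):=w(|X|)$ and
\begin{equation}\label{m}
m(R):=\Big(\int_{|X|\le R}\frac{dX}{w(X)^2}\Big)^{1/2}.
\end{equation}
Let $\psi(y):=\pi^{-n/4}e^{-y\cdot y/2}$ and $(\V u)(X):=(2\pi)^{-n/2}\la u,W(X)\psi\ra$. This coherent state transform is an isometry from $\Hi$ into $L^2(\Xi)$, and it is defined on $\Sc'$. The distributions of growth $O(w)$ form the modulation space
$$
\M_w:=\big\{u\in\Sc'\ \big|\ \sup\nolimits_X|\V u(X)|/w(X)<\infty\big\}.
$$
For $w=1$ we call them \emph{bounded}. Plane waves and Dirac masses are examples.

Elements of $\BB$ do not act on $\Sc'$ in general, so the eigenvalue equation needs a cut-off. Fix $\chi\in C_c^\infty(\Xi)$ with $\chi(X)=1$ for $|X|\le1$ and $\chi(X)=0$ for $|X|\ge2$. Set $\chi_R:=\chi(\cdot/R)$ and $\Pi_R:=\V^*\chi_R\V:\Sc'\to\Sc$. We say that $u\in\Sc'\setminus\{0\}$ is a \emph{generalized eigenvector} of $K=H_\cX$ for $\lambda\in\R$ if, for some sequence $R_k\to\infty$,
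\begin{equation}\label{eigen}
\varphi(K)\Pi_{R_k}u\longrightarrow\varphi(\lambda)u\quad\text{in }\Sc',\qquad\forall\,\varphi\in\mathscr D.
\end{equation}
This implies that $\lambda\in\spc(K)$ and that $u$ is a weak solution of $Ku=\lambda u$. It is the usual notion when $u\in\Hi$, or when the operators $\varphi(K)$ act on $\Sc'$ (Proposition \ref{basic}). We denote by $\spw(K)$ the set of those $\lambda$ that have a generalized eigenvector in $\M_w$.

A bounded operator $S$ has \emph{band-width} $R$ if the symplectic Fourier transform of $X\mapsto\T_X(S)$ is supported in $\{|Z|\le R\}$. Informally, $S$ is a superposition of the $W(Z)$ with $|Z|\le R$. Let $\beta_S(R)$ be the norm distance from $S$ to the operators of band-width $R$. Then $S\in\BB$ if and only if $\beta_S(R)\to0$ as $R\to\infty$. The main result is

\begin{thm}\label{main}
Let $H$ be a self-adjoint operator affiliated to $\BB$ and let $w$ be a weight such that
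\begin{equation}\label{dini}
\int_1^\infty\beta_{(H+i)^{-1}}(R)\,dm(R)<\infty.
\end{equation}
Then
\begin{equation}\label{new}
\spe(H)=\bigcup_{\cX\in\delta(\Xi)}\spw(H_\cX).
\end{equation}
In particular, if $1/w\in L^2(\Xi)$, then {\rm(\ref{new})} holds for every affiliated $H$.
\end{thm}

Condition (\ref{dini}) is exact, for every weight and every rate of approximation. Call \emph{gauge} a continuous non-increasing function $\beta:[0,\infty)\to(0,1]$ that equals $1$ on $[0,1]$, tends to $0$, and satisfies $\beta(R)\le C\beta(2R)$. An operator $S$ is \emph{of class $\beta$} if $\beta_S=O(\beta)$.

\begin{thm}\label{sharp}
Let $w$ be a weight and $\beta$ a gauge with $\int_1^\infty\beta\,dm=\infty$. There is a bounded positive operator $H$ such that $H$ and $(H+i)^{-1}$ are of class $\beta$ and $0\in\spe(H)$, while $0\notin\spw(H_\cX)$ for all $\cX\in\delta(\Xi)$. In fact, no $u\in\M_w\setminus\{0\}$ satisfies $\la u,H_\cX f\ra=0$ for all $f\in\Sc$ with $H_\cX f\in\Sc$.
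\end{thm}

Recall that $S$ has H\"older--Zygmund order $s>0$ if $\|(\T_X-1)^NS\|=O(|X|^s)$ for an integer $N>s$. By the Jackson--Bernstein theorem \cite[Th.~5.9]{GK}, this is equivalent to $\beta_S(R)=O(R^{-s})$.

\begin{cor}\label{cases}
\begin{enumerate}
\item Formula {\rm(\ref{new})} holds for all affiliated operators if and only if $1/w\in L^2(\Xi)$.
\item Let $s>0$, $\alpha\ge0$ and $w=\la\cdot\ra^\alpha$. Formula {\rm(\ref{new})} holds for all operators with resolvent of H\"older--Zygmund order $s$ if and only if $\alpha+s>n$.
\item Formula {\rm(\ref{new})} holds with bounded eigenvectors for all operators with resolvent of class $\beta$ if and only if $\int_1^\infty\beta(R)R^{n-1}dR<\infty$.
\end{enumerate}
\end{cor}

Formula (\ref{old}) extends results on translations in configuration space, such as \cite{GI,LaS}. The closure in it is known to be superfluous. This was proved by Fulsche and Hagger \cite{FH1,FH2}, following the work of Lindner and Seidel \cite{LiS} on lattices, and \cite{FH2} also covers non-self-adjoint operators and general Abelian phase spaces. Since $\spw(H_\cX)\subset\spc(H_\cX)$, Theorem \ref{main} contains the closure-free form of (\ref{old}) and strengthens it, for the same class of operators.

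The closest earlier results involving eigenvectors concern discrete operators. The essential spectrum has been described by bounded eigenvectors of limit operators for Jacobi matrices \cite[Th.~7.2.1]{Si}, for lattice operators in the Wiener algebra \cite{CL}, and for Schr\"odinger operators on graphs of uniformly subexponential growth \cite{BE}. All these operators have finite range or absolutely summable diagonals. For very regular $H$, the case $w=1$ of Theorem \ref{main} is their phase-space counterpart. One would like the same statement on all of $\BB$. Corollary \ref{cases} shows that it is false, locates the threshold, and gives the best substitute below it. Square integrability of $1/w$ is familiar from eigenfunction expansions \cite{Be}, but these reach only almost every energy with respect to the spectral measure.

The usual argument recentres an approximate eigenvector at a point where it is nearly maximal, and passes to the limit. It breaks down in $\BB$, because a high peak may be produced by the long-range part of the operator out of a large amount of distant mass. The equation is then lost in the limit. We need a centre that is both high enough and not of this kind, and the next statement provides one. For $E\subset\Z^{2n}$, let $E^r$ be the set of lattice points at distance at most $r$ from $E$, and let $\|\cdot\|_E$ be the norm of $\ell^2(E)$.

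\begin{prop}\label{select}
Let $w$ be a weight and let $a\in\ell^2(\Z^{2n})$ be non-negative and not identically zero. Let $(b_q)$ be a countable family of non-negative functions such that
\begin{equation}\label{local}
\|b_q\|_E\le\eps_q\|a\|_{E^{r_q}}\qquad\forall\,E\subset\Z^{2n},
\end{equation}
where $\eps_q>0$, $r_q\ge1$ and $\sigma:=\sum_q\eps_q\,m(r_q)<\infty$. Then there is a point $z_0$ with $a(z_0)>0$ and
$$
a(z)\le D\,w(z-z_0)\,a(z_0)\quad\forall\,z\in\Z^{2n},\qquad\sum_qb_q(z_0)\le C\sigma\,a(z_0).
$$
The constant $C$ depends only on $n$ and $w$.
\end{prop}

Sections \ref{band} and \ref{repr} collect what we need about band approximation and the transform $\V$. Proposition \ref{select} and Theorem \ref{main} are proved in Section \ref{proofs}, and Theorem \ref{sharp} and Corollary \ref{cases} in Section \ref{optimal}. Comments and examples occupy the last two sections.

%------------------------------------------------------------
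\section{Band approximation}\label{band}
%------------------------------------------------------------

The following properties of a weight will be used without comment:
$$
w(r+s)\le D\max\{w(r),w(s)\}\le Dw(r)w(s),\qquad m(2R)\le2^nm(R).
$$
For a gauge $\beta$ there are constants $C,M$ such that
\begin{equation}\label{doubling}
\beta(R)\le Ct^M\beta(tR),\qquad t\ge1,\ R\ge0.
\end{equation}
We set $\rho_0:=1$ and, for $j\ge1$, we let $\rho_j$ be the smallest solution of $\beta(\rho_j)=2^{-j}$. Splitting the integral at the points $\rho_j$ and summing by parts gives
\begin{equation}\label{series}
\int_1^\infty\beta\,dm<\infty\quad\Longleftrightarrow\quad\sum_j2^{-j}m(\rho_j)<\infty.
\end{equation}

The notions of band-width, of $\beta_A$ and of class $\beta$ make sense for any action $\tau_Y(A)=\Lambda_YA\Lambda_Y^*$, where $\Lambda$ is a strongly continuous projective unitary representation of $\Xi$. If the orbit of $A$ is smooth in norm, we write $\partial^\gamma A:=\partial_Y^\gamma\tau_Y(A)|_{Y=0}$. We recall some standard facts \cite{Ar,GK}.

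The operators of band-width $R$ form a weak$^*$ closed subspace, stable under $\tau$ and under adjoints. Band-widths add under products. An operator of band-width $R$ has a smooth orbit and satisfies Bernstein's inequality $\|\partial^\gamma A\|\le C_\gamma R^{|\gamma|}\|A\|$. An operator with a smooth orbit satisfies Jackson's inequality $\beta_A(R)\le C_NR^{-N}\max_{|\gamma|=N}\|\partial^\gamma A\|$. Both inequalities come from the averages $\int\phi(Y)\tau_{Y/R}(A)\,dY$, where $\hat\phi\in C^\infty_c$ equals $1$ on a suitable ball.

We put $\|A\|_\beta:=\|A\|+\sup_R\beta_A(R)/\beta(R)$.

\begin{lem}\label{classes}
\begin{enumerate}
\item The operators of class $\beta$ form a $^*$-algebra, and $\|A^l\|_\beta\le Cl^{M+1}\|A\|^{l-1}\|A\|_\beta$ for $l\ge1$.
\item If $\|A\|_\beta\le c$, then $A=\sum_{j\ge0}A_j$, where the $A_j$ have smooth orbits and
\begin{equation}\label{atoms}
\|\partial^\gamma A_j\|\le C_\gamma\,c\,2^{-j}\rho_j^{|\gamma|}\qquad\forall\,\gamma.
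\end{equation}
Conversely, such a decomposition implies $\|A\|_\beta\le C'c$, where $C'$ depends only on $n$, $\beta$ and the constants $C_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
1. A band approximant of $A$ can be rescaled to have norm at most $\|A\|$, at the cost of doubling the error. Telescoping then gives
$$
\beta_{AB}(2R)\le2\|A\|\beta_B(R)+2\|B\|\beta_A(R),\qquad\beta_{A^l}(lR)\le2l\|A\|^{l-1}\beta_A(R),
$$
and we apply (\ref{doubling}).

2. Choose $B_j$ of band-width $\rho_j$ with $\|A-B_j\|\le2^{1-j}c$. Set $A_0:=B_0$ and $A_j:=B_j-B_{j-1}$. Bernstein's inequality gives (\ref{atoms}).

Conversely, (\ref{atoms}) and Jackson's inequality give $\beta_{A_j}(R)\le Cc\,2^{-j}\min\{1,\rho_j/R\}^{2M}$. By (\ref{doubling}), $\min\{1,\rho_j/R\}^M\le C\min\{1,2^j\beta(R)\}$. Hence
$$
\beta_A(R)\le Cc\sum_j2^{-j}\min\{1,2^j\beta(R)\}^2\le C'c\,\beta(R).\qedhere
$$
\end{proof}

\begin{lem}\label{gauge}
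If $S\in\BB$ and $\int_1^\infty\beta_S\,dm<\infty$, then $S$ is of class $\beta$ for a gauge $\beta$ with $\int_1^\infty\beta\,dm<\infty$.
\end{lem}

\begin{proof}
We may assume that $\|S\|=1$. Let $r_j:=\inf\{R\ge0\mid\beta_S(R)\le2^{-j}\}$ and
$$
\beta(R):=\sum_{j\ge0}2^{-j-1}\min\{1,(1+r_j)/R\}^{n+1}.
$$
This is a gauge. If $\beta_S(R)>2^{-j}$, then $R\le r_j$ and so $\beta(R)\ge2^{-j-1}$. Thus $\beta_S\le4\beta$.

For $r\ge1$, a dyadic splitting and the bound $m(2R)\le2^nm(R)$ give $\int_1^\infty\min\{1,r/R\}^{n+1}dm(R)\le Cm(r)$. It remains to note that
$$
\sum_j2^{-j}m(r_j)=\int_0^\infty\sum_{j:\,r_j>R}2^{-j}\,dm(R)\le2\int_0^\infty\beta_S\,dm<\infty.\qedhere
$$
\end{proof}

%------------------------------------------------------------
\section{Phase-space representation}\label{repr}
%------------------------------------------------------------

The elementary properties of $\V$ can be found in \cite{Gr}. For $u\in\Sc'$ and $f\in\Sc$, the function $\V u$ is continuous and polynomially bounded, $\V f$ decreases rapidly, and $\la u,f\ra=\int\V u\,\overline{\V f}$. In particular $\Pi_Ru\to u$ in $\Sc'$. The reproducing formula gives
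\begin{equation}\label{reprod}
|\V u(X)|\le\int_\Xi e^{-|X-Y|^2/4}\,|\V u(Y)|\,dY.
\end{equation}
By (\ref{weyl}) we have $\V W(Y)=\mathsf t_Y\V$, where $(\mathsf t_YF)(X):=e^{\frac i2\sy YX}F(X-Y)$. So $\M_w$ is stable under every $W(Y)$.

\begin{prop}\label{basic}
Let $u$ be a generalized eigenvector of $K$ for $\lambda$. Then $\lambda\in\spc(K)$, and $\la u,(K-\lambda)f\ra=0$ whenever $f\in D(K)\cap\Sc$ and $Kf\in\Sc$.

If $u\in\Hi$, or if all the operators $\varphi(K)$ preserve $\Sc$, then {\rm(\ref{eigen})} is equivalent to $\varphi(K)u=\varphi(\lambda)u$ for all $\varphi\in\mathscr D$.
\end{prop}

\begin{proof}
If $\lambda\notin\spc(K)$, choose $\varphi\in C_c^\infty(\R)$ with $\varphi(\lambda)=1$ and $\varphi(K)=0$. Then (\ref{eigen}) gives $u=0$. Next, with $f':=(K-i)f\in\Sc$,
$$
\la u,f\ra=\lim_k\la(K+i)^{-1}\Pi_{R_k}u,f'\ra=(\lambda+i)^{-1}\la u,f'\ra,
$$
which is the weak equation. The last assertion holds because $\Pi_Ru\to u$ in $\Hi$, respectively in $\Sc'$.
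\end{proof}

On $L^2(\Xi)$ we use the representation $\Lambda_Y$ of multiplication by $e^{i\sy Y{\cdot}}$. If $A$ has band-width $R$ for this action, then $1_EA1_{E'}=0$ whenever $\dist(E,E')>R$. For a bounded operator $S$ in $\Hi$ we set $\widehat S:=\V S\V^*$.

\begin{lem}\label{transfer}
For every gauge $\beta$ one has $\|\widehat S\|_\beta\le C\|S\|_\beta$.
\end{lem}

\begin{proof}
Let $\V_g$ be the transform obtained by replacing $\psi$ with $g\in\Hi$. It is antilinear in $g$ and has norm $\|g\|$. From (\ref{weyl}) we get $\Lambda_Y\V_g=\V_{W(Y)g}W(Y)$, whence
$$
\Lambda_Y\widehat S\Lambda_Y^*=\V_{W(Y)\psi}\,\T_Y(S)\,\V_{W(Y)\psi}^*.
$$
The map $Y\mapsto W(Y)\psi$ is smooth and $\rho_j\ge1$. By Leibniz' rule, a decomposition (\ref{atoms}) of $S$ is therefore carried to one of $\widehat S$. We conclude by Lemma \ref{classes}.
\end{proof}

For $z\in\Z^{2n}$ let $\Delta_z:=z+[0,1)^{2n}$, and let $\|\cdot\|_{\Delta_z}$ be the $L^2$ norm on this cube. Operators in $L^2(\Xi)$ act componentwise on functions with values in $\ell^2(\N)$. For $\eta\in C_c^\infty(\Xi)$ we write $\eta(X)=\int\check\eta(Y)e^{i\sy YX}dY$. The number $\|\check\eta\|_1$ does not change when $\eta$ is dilated.

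\begin{lem}\label{annulus}
Let $A$ be an operator of class $\beta$ in $L^2(\Xi)$, let $\eta\in C_c^\infty(\Xi)$ be supported in $\{R\le|X|\le R'\}$, and let $\nu\in\Z^{2n}$. For $F\in L^2(\Xi;\ell^2(\N))$ set
$$
a(z):=\|F\|_{\Delta_z},\qquad b(z):=\|A\,\eta(\cdot-z)F\|_{\Delta_{z+\nu}}.
$$
Then $\|b\|_E\le C\|\check\eta\|_1\|A\|_\beta\la\nu\ra^M\beta(R)\,\|a\|_{E^{R'+1}}$ for all $E\subset\Z^{2n}$.
\end{lem}

\begin{proof}
If $R>2|\nu|+2$, the cube $\Delta_{z+\nu}$ lies at distance more than $R/2$ from the support of $\eta(\cdot-z)$. We may then subtract from $A$ any operator of band-width $R/2$ without changing $b$. If $R\le2|\nu|+2$, then $1\le C\la\nu\ra^M\beta(R)$. In both cases $A$ may be replaced by an operator $A'$ with $\|A'\|\le C\|A\|_\beta\la\nu\ra^M\beta(R)$.

For $z\in E$ we may also replace $F$ by its restriction $F'$ to the union of the cubes $\Delta_y$, $y\in E^{R'+1}$. Then
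$$
b(z)\le\int_\Xi|\check\eta(Y)|\,\|A'\Lambda_YF'\|_{\Delta_{z+\nu}}\,dY,\qquad z\in E.
$$
The cubes $\Delta_{z+\nu}$ are disjoint, so Minkowski's inequality gives $\|b\|_E\le\|\check\eta\|_1\|A'\|\,\|F'\|$.
\end{proof}

%------------------------------------------------------------
\section{Proofs}\label{proofs}
%------------------------------------------------------------

We begin with the selection principle. If it fails, $a$ is dominated by potentials generated by the $b_q$. These potentials control their own maximal functions, as do the weights of Coifman and Rochberg \cite{CR}, and this forces them to vanish.

\begin{proof}[Proof of Proposition \ref{select}]
All constants in this proof depend only on $n$ and $w$. Put $d:=2n$ and $m_j:=m(2^j)$ for $j\ge0$. Adding up the $b_q$ with $2^{j-1}<r_q\le2^j$ changes $\sigma$ by a factor at most $2^n$. So we may suppose that the family is $(b_j)_{j\ge0}$, with $r_j=2^j$ and $\eps_j\ge0$. Set $\sigma_j:=\eps_jm_j$, so that $\sigma=\sum_j\sigma_j$.

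By homogeneity it is enough to find $z_0$ with $a(z_0)>0$, the first inequality, and $\sum_jb_j(z_0)\le a(z_0)$, under the assumption that $\sigma$ is smaller than a suitable constant. Suppose that there is no such point.

\smallskip
\emph{Step 1: a majorant of $a$.}
Fix $x\in\Z^d$ and let $p$ maximize $a(p)/w(x-p)$. The maximum exists and is positive, because $a\in\ell^2\setminus\{0\}$ and $w\ge1$. For every $z$,
$$
a(z)\le a(p)\,\frac{w(x-z)}{w(x-p)}\le Dw(z-p)\,a(p).
$$
By our assumption, $a(p)<\sum_jb_j(p)$. Hence $a(x)\le a(p)/w(x-p)\le\sum_jb_j(p)/w(x-p)$.

Let $\cD_j$ be the standard partition of $\Z^d$ into dyadic cubes with $2^{jd}$ points. For $B\in\cD_j$, let $B^*$ and $B^{**}$ be the concentric unions of $3^d$ and $5^d$ cubes of $\cD_j$. Define
$$
h_{k,E}(x):=\Big(\sum_{p\in E}\frac{b_k(p)^2}{w(x-p)^2}\Big)^{1/2},\qquad
\Theta_k:=\sup_{B'\in\cD_k}h_{k,B'},\qquad\Theta:=\sum_{k\ge0}\Theta_k.
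$$
We have shown that $a\le\Theta$. We are going to prove that $\Theta=0$, which is a contradiction.

\smallskip
\emph{Step 2: a single potential.}
For $B\in\cD_j$ set $w(x,B):=w(2^j+\dist(x,B))$. From (\ref{m}) we have
$$
2^{jn}\le m_jw(2^j),\qquad\sum_{|z|\le2^{j+1}}w(z)^{-2}\le Cm_j^2.
$$
We claim that, for all $x,p\in\Z^d$,
\begin{equation}\label{one}
\big\|w(\cdot-p)^{-1}\big\|_B\le Cm_j\min\Big\{1,\frac{w(x,B)}{w(x-p)}\Big\}.
\end{equation}
Let $t:=\dist(p,B)$. If $t\le2^j$, the left side is at most $Cm_j$, and $w(x-p)\le Dw(x,B)$. If $t>2^j$, the left side is at most $2^{jn}/w(t)\le m_jw(2^j)/w(t)\le m_j$. In this case $w(x-p)\le D\max\{w(t),w(x,B)\}$ and $w(2^j)\le\min\{w(t),w(x,B)\}$, so that $w(2^j)/w(t)\le Dw(x,B)/w(x-p)$. This proves (\ref{one}).

Squaring (\ref{one}) and summing against $b_k(p)^2$, we get, for all $k$, $E$ and $x$,
\begin{equation}\label{two}
\|h_{k,E}\|_B\le Cm_j\min\big\{\|b_k\|_E,\ w(x,B)\,h_{k,E}(x)\big\}.
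\end{equation}
The choice $E=\Z^d$, together with $\sum_k\eps_k\le\sigma/m_0$, shows that
$$
\mathfrak m:=\sup_{j\ge0}\ \sup_{B\in\cD_j}\frac{\|\Theta\|_B}{m_j}<\infty.
$$
In particular the maximal functions
$$
\cN_j(x):=\sup_{B\in\cD_j}\frac{\|\Theta\|_B}{m_j\,w(x,B)}
$$
are finite. From now on $B\in\cD_j$.

\smallskip
\emph{Step 3: the scales $k\ge j$.}
Let $\tilde B\in\cD_k$ contain $B$. If $B'\in\cD_k$ is not contained in $\tilde B^*$, its distance to $\tilde B$ exceeds $2^k$. So the values of $h_{k,B'}$ on $\tilde B$ are within a factor $D$ of each other. Among these cubes choose one, $B''$, for which $h_{k,B''}$ attains at least half of the supremum at some fixed point of $\tilde B$. Then
$$
\Theta_k\le\sum_{B'\subset\tilde B^*}h_{k,B'}+2D^2h_{k,B''}\qquad\text{on }\tilde B.
$$
We apply (\ref{two}) to these $3^d+1$ terms. For every $B'\in\cD_k$ we have $h_{k,B'}(x)\le\Theta_k(x)$ and $\|b_k\|_{B'}\le\eps_k\|\Theta\|_{B'^*}\le3^d\sigma_k\mathfrak m$. Therefore
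\begin{equation}\label{large}
\|\Theta_k\|_B\le C_1m_j\min\big\{\sigma_k\mathfrak m,\ w(x,B)\,\Theta_k(x)\big\},\qquad k\ge j,\ x\in\Z^d.
\end{equation}

\smallskip
\emph{Step 4: the scales $k<j$.}
Let $y\in B$ and $B'\in\cD_k$. Suppose first that $y\notin B'^*$, so that $t:=\dist(y,B')>2^k$. Every cube $B''\in\cD_k$ contained in $B'^*$ satisfies $w(y,B'')\le w(3t)\le D^2w(t)$. Thus
$$
h_{k,B'}(y)\le\frac{\eps_k\|\Theta\|_{B'^*}}{w(t)}\le C\sigma_k\,\cN_k(y).
$$
If instead $y\in B'^*$, then $B'\subset B^*$. By (\ref{two}) and (\ref{local}),
$$
\sum_{B'\subset B^*}\|h_{k,B'}\|^2_{B'^*}\le Cm_k^2\|b_k\|^2_{B^*}\le C\sigma_k^2\|\Theta\|^2_{B^{**}}.
$$
Combining the two cases,
\begin{equation}\label{small}
\|\Theta_k\|_B\le C_2\sigma_k\big(\|\Theta\|_{B^{**}}+\|\cN_k\|_B\big),\qquad k<j.
\end{equation}

\smallskip
\emph{Step 5: absorption.}
We prove by induction on $j$ that $\cN_j\le2C_1\Theta$. Assume this for all $k<j$, which is no assumption when $j=0$. Then (\ref{small}) gives
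\begin{equation}\label{sumsmall}
\sum_{k<j}\|\Theta_k\|_B\le C_3\sigma\|\Theta\|_{B^{**}},\qquad C_3:=C_2(1+2C_1).
\end{equation}
Moreover $\|\Theta\|_{B^{**}}\le5^dD^2m_jw(x,B)\,\cN_j(x)$. Adding the second bound in (\ref{large}) over $k\ge j$, and taking the supremum over $B$, we find
$$
\cN_j(x)\le C_1\Theta(x)+5^dD^2C_3\sigma\,\cN_j(x).
$$
Since $\cN_j(x)$ is finite, the induction closes if $5^dD^2C_3\sigma\le1/2$.

So (\ref{sumsmall}) holds for all $j$. Together with the first bound in (\ref{large}), it gives $\mathfrak m\le(C_1+5^dC_3)\sigma\,\mathfrak m$. For small $\sigma$ this implies $\mathfrak m=0$, that is, $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion $\supset$ follows from Proposition \ref{basic} and (\ref{old}). If $1/w\in L^2(\Xi)$, then $m$ is bounded and (\ref{dini}) always holds. It remains to prove the inclusion $\subset$. Let $\lambda\in\spe(H)$ and $\zeta:=(\lambda-i)/(\lambda+i)$.

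\smallskip
\emph{Step 1: the set of localizations.}
By Lemma \ref{gauge}, the operator $U=1-2i(H+i)^{-1}$ is of class $\beta$ for a gauge with $\int_1^\infty\beta\,dm<\infty$. By (\ref{series}) we can fix a positive non-decreasing sequence $\kappa_k\to\infty$ with
\begin{equation}\label{kappa}
\sum_k\kappa_k2^{-k}m(\rho_{k+1})<\infty.
\end{equation}

The set $\Omega:=\{U_\cX\mid\cX\in\delta(\Xi)\}$ consists of the $^*$-strong cluster points of $\T_X(U)$ as $X\to\infty$. The orbit of $U$ is relatively compact, because it has a limit along every ultrafilter. Hence $\Omega$ is compact and metrizable for the $^*$-strong topology, and it is stable under every $\T_Y$.

Band-width is preserved by translations and by weak$^*$ limits, so $\beta_{U'}\le\beta_U$ for $U'\in\Omega$. Lemmas \ref{classes} and \ref{transfer} then yield
\begin{equation}\label{powers}
\big\|\widehat{U'^{\,l}}\big\|_\beta\le C\la l\ra^{M+1},\qquad U'\in\Omega,\ l\in\Z.
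\end{equation}

\smallskip
\emph{Step 2: an exact equation.}
Let $0<\theta<1$. No constant below depends on $\theta$. By (\ref{old}), the spectrum of some $U'\in\Omega$ meets the open disc with centre $\zeta$ and radius $\theta/2$. Take $v\ne0$ in the corresponding spectral subspace and set
$$
\vec v:=\big(\theta^{-r}(U'-\zeta)^rv\big)_{r\ge0}\in\ell^2(\N;\Hi).
$$
If $\Sigma$ denotes the backward shift in the index $r$, then $U'\vec v=(\zeta+\theta\Sigma)\vec v$. The operator $\zeta+\theta\Sigma$ is invertible and commutes with $U'$. So $F:=\V\vec v$, a continuous function with values in $\ell^2(\N)$, satisfies
\begin{equation}\label{exact}
\big(\widehat{U'^{\,l}}F\big)(X)=(\zeta+\theta\Sigma)^lF(X),\qquad l\in\Z,\ X\in\Xi.
\end{equation}
In this way the error in the eigenvalue equation is controlled by $F$ at the same point.

\smallskip
\emph{Step 3: choice of the centre.}
The function $\eta_k:=\chi_{\rho_{k+1}}-\chi_{\rho_k}$ is supported in $\{\rho_k\le|X|\le2\rho_{k+1}\}$, and $\|\check\eta_k\|_1\le2\|\check\chi\|_1$. For $k\ge0$, $l\in\Z$ and $\nu\in\Z^{2n}$, put
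$$
a(z):=\|F\|_{\Delta_z},\qquad b_{k,l,\nu}(z):=\big\|\widehat{U'^{\,l}}\,\eta_k(\cdot-z)F\big\|_{\Delta_{z+\nu}}.
$$
By Lemma \ref{annulus} and (\ref{powers}), the function $b_{k,l,\nu}$ satisfies (\ref{local}) with $\eps=C\la l\ra^{M+1}\la\nu\ra^M2^{-k}$ and $r=3\rho_{k+1}$. Let $N:=M+2n+3$. We apply Proposition \ref{select} to the family $\kappa_k(\la l\ra\la\nu\ra)^{-N}b_{k,l,\nu}$. By (\ref{kappa}), the corresponding $\sigma$ is finite and independent of $\theta$. We obtain a point $z_0$.

Now replace $U'$ by $\T_{-z_0}(U')\in\Omega$ and $\vec v$ by $a(z_0)^{-1}W(-z_0)\vec v$. Equation (\ref{exact}) is preserved. Since $\V W(Y)=\mathsf t_Y\V$, the selected point becomes the origin. As $(1-\chi_{\rho_k})F=\sum_{j\ge k}\eta_jF$ in $L^2$, we have, for all $k$, $l$ and $\nu$,
\begin{equation}\label{good}
\begin{gathered}
\|F\|_{\Delta_0}=1,\qquad\|F\|_{\Delta_\nu}\le Dw(\nu),\\
\big\|\widehat{U'^{\,l}}(1-\chi_{\rho_k})F\big\|_{\Delta_\nu}\le C\kappa_k^{-1}(\la l\ra\la\nu\ra)^N.
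\end{gathered}
\end{equation}

There are a point $Y_\theta\in\Delta_0$ and a unit vector $e\in\ell^2(\N)$ with $|\la F(Y_\theta),e\ra|\ge1$. Set $u_\theta:=\sum_r\overline{e_r}\,\vec v_r\in\Hi$ and $U_\theta:=U'$. Then $\V u_\theta=\la F,e\ra$. From (\ref{good}) and (\ref{reprod}) we get
\begin{equation}\label{bounds}
|\V u_\theta(Y_\theta)|\ge1,\qquad|\V u_\theta|\le Cw.
\end{equation}
From (\ref{exact}) and (\ref{good}) we get
\begin{equation}\label{almost}
\big\|\V\big(U_\theta^l\Pi_{\rho_k}u_\theta-\zeta^lu_\theta\big)\big\|_{\Delta_\nu}
\le C\kappa_k^{-1}(\la l\ra\la\nu\ra)^N+D\big\|(\zeta+\theta\Sigma)^l-\zeta^l\big\|\,w(\nu).
\end{equation}

\smallskip
\emph{Step 4: the limit.}
Let $\theta\to0$ along a sequence. By Step 1 and (\ref{bounds}), we may assume that $U_\theta\to U_\cX$ $^*$-strongly for some $\cX\in\delta(\Xi)$, and that $u_\theta\to u$ in $\Sc'$. Then $\V u_\theta\to\V u$ uniformly on compact sets, because $X\mapsto W(X)\psi$ is continuous with values in $\Sc$. So (\ref{bounds}) shows that $u\in\M_w\setminus\{0\}$. It also follows that $\Pi_{\rho_k}u_\theta\to\Pi_{\rho_k}u$ in $\Hi$ for each $k$.

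For fixed $k$, $l$ and $\nu$, the last term of (\ref{almost}) tends to zero, and we obtain
$$
\big\|\V\big(U_\cX^l\Pi_{\rho_k}u-\zeta^lu\big)\big\|_{\Delta_\nu}\le C\kappa_k^{-1}(\la l\ra\la\nu\ra)^N.
$$
Let $\varphi\in\mathscr D$. Summing against the rapidly decreasing Fourier coefficients of $\tilde\varphi$ gives
$$
\big\|\V\big(\varphi(H_\cX)\Pi_{\rho_k}u-\varphi(\lambda)u\big)\big\|_{\Delta_\nu}\le C_\varphi\,\kappa_k^{-1}\la\nu\ra^N.
$$
Since $\kappa_k\to\infty$, this implies (\ref{eigen}) with $R_k=\rho_k$. Thus $\lambda\in\spw(H_\cX)$.
\end{proof}

%------------------------------------------------------------
\section{Optimality}\label{optimal}
%------------------------------------------------------------

The operator of Theorem \ref{sharp} has two parts. The first is hierarchical, in the spirit of Dyson's model \cite{Dy}. It forces every null vector to have the profile $1/w$ around the centres of arbitrarily large blocks. The second part collects this profile into a high peak near each centre.

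\begin{proof}[Proof of Theorem \ref{sharp}]
Put $d:=2n$ and let $\mathbf 1_z$ be the canonical basis of $\ell^2(\Z^d)$.

\smallskip
\emph{Step 1: two copies of the lattice.}
Choose $g\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}|g(\cdot+k)|^2=1$, and let $g'$ be its translate by $(2,0,\dots,0)$. For $z=(k,l)\in\Z^n\times\Z^n$ set
$$
\tilde z:=(4k,2\pi l)\in\Xi,\qquad e_z:=W(\tilde z)g,\qquad e'_z:=W(\tilde z)g'.
$$
Together, the vectors $e_z$ and $e'_z$ form an orthonormal system. By (\ref{weyl}), $W(\tilde y)e_z=e_{y+z}$ and $W(\tilde y)e'_z=e'_{y+z}$.

For $f\in\Sc$ define $J_f\mathbf 1_z:=W(\tilde z)f$. The Gram matrix of these vectors decays rapidly off the diagonal, so $f\mapsto J_f$ is continuous from $\Sc$ to the bounded operators $\ell^2(\Z^d)\to\Hi$. The operators $J:=J_g$ and $J':=J_{g'}$ are isometries with orthogonal ranges. We have $W(Y)J_f=J_{W(Y)f}\Lambda_Y$, where $\Lambda_Y$ now multiplies by $e^{i\sy Y{\tilde z}}$.

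A matrix that vanishes at distance more than $L$ from the diagonal has band-width $2\pi L$ for this action. We say that it has \emph{range} $L$. Bernstein's inequality, Leibniz' rule and Lemma \ref{classes} now give the following, as in Lemma \ref{transfer}:

\smallskip
($*$)\ \ If $A=\sum_jA_j$, where $A_j$ has range $3\rho_j$ and $\|A_j\|\le2^{-j}$, then $JAJ^*$ and $J'AJ^*$ are of class $\beta$.

\smallskip
\emph{Step 2: the scales.}
Starting from $L_0:=1$ and $j_0:=0$, we choose odd integers $L_k$, finite sets $I_k\subset\N$ and integers $j_k$ by induction. Given $L_{k-1}$, put
$$
\mu_k(\rho):=\Big(\sum_{y\in L_{k-1}\Z^d,\ |y|\le\rho}w(y)^{-2}\Big)^{1/2}\ \ge\ (2L_{k-1})^{-n}m(\rho).
$$
The inequality follows by rounding each coordinate of $X$ in (\ref{m}) towards zero, to a multiple of $L_{k-1}$. By (\ref{series}), the series $\sum_j2^{-j}m(\rho_j)$ diverges. So there is a finite set $I_k$ of integers greater than $j_{k-1}$ such that
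\begin{equation}\label{huge}
\sum_{j\in I_k}2^{-j}\mu_k(\rho_j)\ge k\,w(3L_{k-1}).
\end{equation}
Let $L_k$ be an odd multiple of $L_{k-1}$ with $L_k>2\max_{j\in I_k}\rho_j$, and choose $j_k$ with $\rho_{j_k}\ge L_k$. The sets $I_k$ are disjoint, and $L_{k-1}\le\rho_j<L_k/2$ for $j\in I_k$.

\smallskip
\emph{Step 3: the operator.}
Let $\mathbf y=(\Gamma_k)_{k\ge0}$ be a decreasing sequence in which $\Gamma_k$ is a coset of $L_k\Z^d$ in $\Z^d$. The \emph{$k$-blocks} are the cubes $\{|z-c|<L_k/2\}$ with centre $c\in\Gamma_k$. They partition $\Z^d$, and each is a union of $(k-1)$-blocks.

Set $v_{0,c}:=\mathbf 1_c$. For $k\ge1$, $c\in\Gamma_k$ and $\rho\le L_k/2$, define unit vectors supported in the $k$-block of $c$ by
$$
t_{k,c}(\rho):=\frac1{\mu_k(\rho)}\sum_{y\in L_{k-1}\Z^d,\ |y|\le\rho}\frac{v_{k-1,c+y}}{w(y)},\qquad v_{k,c}:=t_{k,c}(L_k/2).
$$
With $\bar\mu_k:=\mu_k(L_k/2)$ we have $\la v_{k,c},t_{k,c}(\rho)\ra=\mu_k(\rho)/\bar\mu_k$. Let $P_k$ be the projection onto the closed span of the $v_{k,c}$, $c\in\Gamma_k$. Then $1=P_0\ge P_1\ge\dots$, and $P_k$ has range $L_k$.

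To $c\in\Gamma_k$, $k\ge1$, we attach the \emph{peak} $p_{k,c}:=c+(L_{k-1},0,\dots,0)$. It lies in $\Gamma_{k-1}\setminus\Gamma_k$, so all the peaks are distinct. For $j\in I_k$ set
$$
A_j\xi:=\sum_{c\in\Gamma_k}\la\xi,t_{k,c}(\rho_j)\ra\,\mathbf 1_{p_{k,c}}.
$$
This operator has norm $1$ and range $3\rho_j$. Finally, let
$$
A:=\sum_{k\ge1}\sum_{j\in I_k}2^{-j}A_j,\qquad K:=\sum_{k\ge1}2^{-j_k}(1-P_k),
$$
$$
G:=1-JJ^*-J'AJ^*,\qquad H^{\mathbf y}:=JKJ^*+G^*G.
$$
By ($*$) and Lemma \ref{classes}, the positive operator $H^{\mathbf y}$ is of class $\beta$. Direct computation gives
\begin{align}
G(J\xi+J'A\xi)&=0,\quad H^{\mathbf y}(J\xi+J'A\xi)=JK\xi&&\text{for }\xi\in\ell^2(\Z^d),\label{first}\\
H^{\mathbf y}f&=f-JA^*J'^*f&&\text{for }f\in\ker J^*.\label{second}
\end{align}

We take for $H$ the operator corresponding to $\Gamma_k=L_k\Z^d$. The vectors $f=J\xi+J'A\xi$ with $\xi=P_k\xi$ form an infinite-dimensional space, on which $\la Hf,f\ra\le2^{-j_k}\|f\|^2$ by (\ref{first}). As $k$ is arbitrary and $H\ge0$, it follows that $0\in\spe(H)$.

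\smallskip
\emph{Step 4: the localizations.}
Write $X=\tilde y(X)+Y(X)$, with $y(X)\in\Z^d$ and $Y(X)$ bounded. Then $\T_X(H)=\T_{Y(X)}(H^{\mathbf y(X)})$, where $\mathbf y(X):=(y(X)+L_k\Z^d)_k$. Along an ultrafilter, $Y(X)$ converges and each of these cosets is eventually constant. If two sequences $\mathbf y$ agree up to the index $k$, the corresponding operators differ by $O(2^{-j_k})$ in norm. Hence every localization of $H$ has the form $\T_Y(H^{\mathbf y})$.

The spaces $\Sc$ and $\M_w$ are stable under $W(Y)$. So it is enough to prove the last assertion of the theorem for the operators $H^{\mathbf y}$.

\smallskip
\emph{Step 5: weak null vectors.}
Suppose that $u\in\M_w\setminus\{0\}$ satisfies $\la u,H^{\mathbf y}f\ra=0$ whenever $f$ and $H^{\mathbf y}f$ belong to $\Sc$. Set $\xi(z):=\la u,e_z\ra$ and $\xi'(z):=\la u,e'_z\ra$. From $\la u,e'_z\ra=\int\V u\,\overline{\V e'_z}$ we get
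\begin{equation}\label{growth}
|\xi'(z)|\le Cw(z).
\end{equation}
We use three kinds of test functions.

First, for $f\in\Sc$, the function $f_0:=f-JJ^*f-J'J'^*f$ is in $\Sc$, and $H^{\mathbf y}f_0=f_0$ by (\ref{second}). So $\la u,f_0\ra=0$, which means that $u=\sum_z\big(\xi(z)e_z+\xi'(z)e'_z\big)$.

Second, by (\ref{second}), $H^{\mathbf y}e'_p=e'_p-JA^*\mathbf 1_p$ is a finite combination of the $e_z$ and $e'_z$. Thus $\xi'$ vanishes outside the peaks, and
\begin{equation}\label{peak}
\xi'(p_{k,c})=\sum_{j\in I_k}2^{-j}\la\xi,t_{k,c}(\rho_j)\ra.
\end{equation}
In particular $\xi\neq0$, since otherwise $u=0$. Fix $z_0$ with $\xi(z_0)\ne0$.

Third, let $h$ be finitely supported, with $P_{k-1}h=h$ and $P_kh=0$. Then $Kh$ is a non-zero multiple of $h$, unless $h=0$. For $k'>k$ the vectors $t_{k',c}(\rho)$ lie in $P_k\ell^2(\Z^d)$, so $A_jh=0$ for $j\in I_{k'}$. Hence $Ah$ is finitely supported and $Jh+J'Ah\in\Sc$. Now (\ref{first}) gives $\la\xi,h\ra=0$.

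It follows by induction on $k$ that the restriction of $\xi$ to each $k$-block is a multiple of the vector $v_{k,c}$ of that block. Indeed, if this holds for $k-1$ and $\xi_B$ is the restriction of $\xi$ to a $k$-block, the choice $h=(1-P_k)\xi_B$ gives $\|h\|^2=0$.

\smallskip
\emph{Step 6: the peaks are too high.}
Let $c_k$ be the centre of the $k$-block containing $z_0$. On that block write $\xi=s_kv_{k,c_k}$. Then
$$
|s_k|\ge|\xi(z_0)|,\qquad s_{k-1}=\frac{s_k}{\bar\mu_k\,w(c_{k-1}-c_k)}.
$$
For $p_k:=p_{k,c_k}$, formulas (\ref{peak}) and (\ref{huge}) give
$$
|\xi'(p_k)|=\frac{|s_k|}{\bar\mu_k}\sum_{j\in I_k}2^{-j}\mu_k(\rho_j)\ge k\,|\xi(z_0)|\,w(c_{k-1}-c_k)\,w(3L_{k-1}).
$$
Once $L_{k-1}\ge|z_0|$, we have $|p_k|\le|c_{k-1}-c_k|+3L_{k-1}$. Therefore $|\xi'(p_k)|\ge kD^{-1}|\xi(z_0)|\,w(p_k)$ for all large $k$, which contradicts (\ref{growth}).

This proves the last assertion, and Proposition \ref{basic} gives $0\notin\spw(H_\cX)$. Multiplying $H$ by a positive constant affects none of these properties, so we may suppose that $\|H\|<1$. The Neumann series and the first part of Lemma \ref{classes} then show that $(H+i)^{-1}$ is of class $\beta$.
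\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
By Theorems \ref{main} and \ref{sharp}, formula (\ref{new}) holds for all operators with resolvent of class $\beta$ if and only if $\int_1^\infty\beta\,dm<\infty$.

For the first point, sufficiency is part of Theorem \ref{main}. If $m$ is unbounded, then $\beta:=\min\{1,m(1)/m\}$ is a gauge for which the integral diverges.

For the second point take $\beta(R)=\min\{1,R^{-s}\}$. The integral is finite if and only if $\int_1^\infty m(R)R^{-s-1}dR<\infty$. Here $m(R)\asymp R^{n-\alpha}$ if $\alpha<n$, and $m(R)=O(\sqrt{\log R})$ if $\alpha\ge n$.

For the third point, $m(R)=(2R)^n$.
\end{proof}

%------------------------------------------------------------
\section{Some comments and extensions}\label{comments}
%------------------------------------------------------------

\begin{rem}\label{full}
The proof gives (\ref{eigen}) with $R_k=\rho_k$, a sequence that does not depend on $\lambda$ or on $\chi$. If the resolvent is of class $\beta$ and
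\begin{equation}\label{strong}
\int_1^\infty\beta(R)\,m(R)\,\frac{dR}R<\infty,
\end{equation}
then the eigenvector can be chosen so that (\ref{eigen}) holds for the full limit $R\to\infty$. This covers the positive cases of points 2 and 3 of Corollary \ref{cases}.

To see it, put $\eta^t:=t\,\partial_t\chi_t$. This is a dilate of a fixed function, it is supported in $\{t\le|X|\le2t\}$, and $1-\chi_R=\int_R^\infty\eta^t\,dt/t$. In Step 3 of the proof of Theorem \ref{main} take
$$
b_{k,l,\nu}(z):=\int_{2^k}^{2^{k+1}}\big\|\widehat{U'^{\,l}}\,\eta^t(\cdot-z)F\big\|_{\Delta_{z+\nu}}\,\frac{dt}t.
$$
By Lemma \ref{annulus} and Minkowski's inequality, (\ref{local}) holds with $\eps=C\la l\ra^{M+1}\la\nu\ra^M\beta(2^k)$ and $r=2^{k+3}$. By (\ref{strong}) we can choose $\kappa_k\to\infty$ with $\sum_k\kappa_k\beta(2^k)m(2^k)<\infty$. The last estimate in (\ref{good}) then holds with $\rho_k$ replaced by any $R\ge2^k$, and the rest of the proof is unchanged. We do not know whether the full limit can be obtained without (\ref{strong}).
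\end{rem}

\begin{rem}\label{bounded}
For $w=1$, condition (\ref{dini}) is the Besov condition of order $n$ and index $1$ for the action $\T$ (see \cite{Kl}). In the notation of \cite{ABG} this is the class $\mathcal C^{n,1}$.

In this case no cut-off is needed to write the equation. If $S$ is of class $\beta$, then $\widehat S=\sum_jK_j$, where $K_j$ has band-width $\rho_j$ and norm $O(2^{-j})$. Thus $\|K_jF\|_{\Delta_z}\le C2^{-j}\rho_j^n\sup_\nu\|F\|_{\Delta_\nu}$, and these bounds are summable by (\ref{series}). So $Su:=\lim_RS\Pi_Ru$ defines a bounded operator on $\M_1$, and the eigenvector satisfies $(H_\cX+i)^{-1}u=(\lambda+i)^{-1}u$ in this Banach space.
\end{rem}

\begin{rem}\label{fredholm}
If $H$ is bounded, (\ref{dini}) may be imposed on $H$ instead of its resolvent. Indeed, (\ref{new}) is not affected by rescaling $H$, and for $\|H\|<1$ one uses Lemma \ref{gauge}, Lemma \ref{classes} and the Neumann series.

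Now let $S\in\BB$ be arbitrary, with $\int_1^\infty\beta_S\,dm<\infty$. Theorem \ref{main} applies to $S^*S$ and $SS^*$. Hence $S$ is Fredholm if and only if no localization of $S^*S$ or $SS^*$ has a generalized null vector in $\M_w$.
\end{rem}

\begin{rem}
Theorem \ref{sharp} is a statement about regularity classes. An individual operator may have better eigenvectors than (\ref{dini}) predicts. For example, plane waves are bounded generalized eigenvectors of every Fourier multiplier with a real, bounded and uniformly continuous symbol.
\end{rem}

%------------------------------------------------------------
\section{Examples}\label{examples}
%------------------------------------------------------------

Let $P$ and $Q$ be the momentum and position operators. All the affiliated operators listed in \cite[Sect.~6 and 7]{Ma} satisfy (\ref{new}) with, for instance, $w(r)=(1+r)^n\log(e+r)$. We indicate some cases in which slower growth is guaranteed.

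{\bf A.} Suppose that the Weyl symbol of $(H+i)^{-1}$ is bounded together with all its derivatives. By the Calder\'on--Vaillancourt theorem the orbit of the resolvent is smooth, so (\ref{new}) holds with bounded eigenvectors.

{\bf B.} Let $H=h(P)+V(Q)$, where $h$ and $V$ are real bounded functions of H\"older--Zygmund order $s$. The localizations are the operators $h'(P)+V'(Q)$, with $h'$ and $V'$ locally uniform limits of translates of $h$ and $V$. By Remark \ref{fredholm}, formula (\ref{new}) holds with $w=\la\cdot\ra^\alpha$ for every $\alpha\ge0$ with $\alpha>n-s$.

{\bf C.} Suppose that the form domain $\mathcal G$ of $H$ is stable under the Weyl operators, and that $\|\T_X(H)-H\|_{\mathcal G\to\mathcal G^*}=O(|X|^s)$ as $X\to0$, with $0<s\le1$. Since $H+i:\mathcal G\to\mathcal G^*$ is an isomorphism, the Neumann series shows that the resolvent has H\"older--Zygmund order $s$. So every $\alpha>n-s$ is admissible.

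{\bf D.} Let $H_a=\sum_{j,k}P_ja_{jk}(Q)P_k$ be a weakly elliptic operator as in \cite[Prop.~7.1]{Ma}, defined by a closable form $q_a$ on $C_c^\infty(\R^n)$. Assume that $0<a(y)\le c\,{\rm id}$ and $a(y+x)\le e^{c|x|}a(y)$ for all $x,y$. The coefficients may degenerate at infinity. The form of $\T_{(x,\xi)}(H_a)$ is
$$
u\mapsto\int_{\R^n}\big\la a(y-x)\,[(P-\xi)u](y),[(P-\xi)u](y)\big\ra\,dy.
$$
By the Cauchy--Schwarz inequality, for $|X|\le1$ it differs from $q_a(u)$ by at most $C|X|\,(q_a(u)+\|u\|^2)$. So {\bf C} applies with $s=1$. Every point of $\spe(H_a)$ is therefore an eigenvalue of a phase-space localization, with an eigenvector of growth $O(\la X\ra^\alpha)$ for any prescribed $\alpha>n-1$.

\begin{thebibliography}{99}

\bibitem{ABG} {\it W. O. Amrein, A. Boutet de Monvel, V. Georgescu}. $C_0$-Groups, Commutator Methods and Spectral Theory of N-Body Hamiltonians. \emph{Birkh\"auser, Basel}, 1996.

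\bibitem{Ar} {\it W. Arveson}. On groups of automorphisms of operator algebras. \emph{J. Funct. Anal.} \textbf{15} (1974), 217--243.

\bibitem{BE} {\it S. Beckus, L. Eliaz}. Growth of eigenfunctions and $\mathcal R$-limits on graphs. arXiv:2006.09086.

\bibitem{Be} {\it Yu. M. Berezanskii}. Expansions in Eigenfunctions of Selfadjoint Operators. \emph{Amer. Math. Soc., Providence}, 1968.

\bibitem{CL} {\it S. N. Chandler-Wilde, M. Lindner}. Limit operators, collective compactness, and the spectral theory of infinite matrices. \emph{Memoirs AMS} \textbf{210} (2011).

\bibitem{CR} {\it R. R. Coifman, R. Rochberg}. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.} \textbf{79} (1980), 249--254.

\bibitem{Dy} {\it F. J. Dyson}. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Commun. Math. Phys.} \textbf{12} (1969), 91--107.

\bibitem{FH1} {\it R. Fulsche, R. Hagger}. Fredholmness of Toeplitz operators on the Fock space. \emph{Complex Anal. Oper. Theory} \textbf{13} (2019), 375--403.

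\bibitem{FH2} {\it R. Fulsche, R. Hagger}. Fredholm operators on abelian phase spaces. arXiv:2511.18175.

\bibitem{GI} {\it V. Georgescu, A. Iftimovici}. Localizations at infinity and essential spectrum of quantum Hamiltonians. I. General theory. \emph{Rev. Math. Phys.} \textbf{18} (2006), 417--483.

\bibitem{Gr} {\it K. Gr\"ochenig}. Foundations of Time-Frequency Analysis. \emph{Birkh\"auser, Boston}, 2001.

\bibitem{GK} {\it K. Gr\"ochenig, A. Klotz}. Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices. arXiv:0904.0386.

\bibitem{Kl} {\it A. Klotz}. Spectral invariance of Besov--Bessel subalgebras. arXiv:1012.3362.

\bibitem{LaS} {\it Y. Last, B. Simon}. The essential spectrum of Schr\"odinger, Jacobi, and CMV operators. \emph{J. d'Analyse Math.} \textbf{98} (2006), 183--220.

\bibitem{LiS} {\it M. Lindner, M. Seidel}. An affirmative answer to a core issue on limit operators. \emph{J. Funct. Anal.} \textbf{267} (2014), 901--917.

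\bibitem{Ma} {\it M. M\u antoiu}. On the essential spectrum of phase-space anisotropic pseudodifferential operators. arXiv:1106.2461.

\bibitem{Si} {\it B. Simon}. Szeg\H{o}'s Theorem and Its Descendants. \emph{Princeton University Press}, 2011.

\end{thebibliography}
\end{document}
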